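# Overlap fluctuations in the spherical SK model without a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko computed the limiting covariance of the overlap and magnetization in the spherical mixed $p$-spin model at high temperature and small external field, using a cavity interpolation. We give a short proof based on one exact identity, obtained by integrating by parts on the sphere and then in the disorder. Testing the identity against powers of the overlaps gives concentration, and linearizing it gives the covariance. The proof works for every external field and improves the error from $o(N^{-1})$ to $O(N^{-3/2})$. It also yields closed formulas and a central limit theorem.

## 1. Introduction

### 1.1 The model

Let $S_N$ be the sphere of radius $\sqrt N$ in $\mathbb R^N$. Fix $\xi\in C^3[-1,1]$. For every $N\ge2$, let $H_N$ be a centered Gaussian field on $S_N$ with
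$$\mathbb E H_N(\sigma)H_N(\tau)=N\xi(\sigma\cdot\tau/N).$$
By Schoenberg's theorem [11], a continuous function that is positive definite on spheres of all dimensions has the form $\xi(x)=\sum_{p\ge0}\xi_px^p$ with summable $\xi_p\ge0$. So this is the usual mixed $p$-spin model, with odd $p$ allowed.

The Gibbs measure has density proportional to $\exp(\beta H_N(\sigma)+h\sum_i\sigma_i)$ with respect to the uniform measure. Let $\sigma^1,\sigma^2,\dots$ be independent samples from it (replicas). Write $\langle\cdot\rangle$ for the Gibbs average and $\nu=\mathbb E\langle\cdot\rangle$.

Put $g=\beta^2\xi'$. Both $g$ and $g'$ are nonnegative on $[0,1]$, and $|g|\le g(1)$, $|g'|\le g'(1)$ on $[-1,1]$. Throughout, $h\in\mathbb R$ is arbitrary and
$$\delta:=g(1)+g'(1)\le 1/30. \tag{1}$$
The function $t-(1-t)^2(h^2+g(t))$ is nonpositive at $0$, positive at $1$, and has derivative at least $1-\delta$ on $[0,1]$. Let $q\in[0,1)$ be its unique zero, and put
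$$s=1-q,\qquad r=hs,\qquad \gamma=g(q),\qquad \kappa=g'(q).$$
Then
$$q=r^2+s^2\gamma,\qquad 1+hr+s\gamma=1/s. \tag{2}$$

We treat the magnetization as the overlap with $\sigma^0=(1,\dots,1)$. For $i,j\ge0$ let
$$R_{ij}=\sigma^i\cdot\sigma^j/N,\qquad x_{ij}=R_{ij}-Q_{ij}.$$
Here $Q$ is symmetric, with $Q_{ii}=1$, $Q_{0l}=r$ and $Q_{ll'}=q$ for distinct $l,l'\ge1$. The object of interest is
$$c=(c_1,\dots,c_7)^T=N\,\nu\big(x_{12}^2,\ x_{12}x_{13},\ x_{12}x_{34},\ x_{12}x_{01},\ x_{12}x_{03},\ x_{01}^2,\ x_{01}x_{02}\big)^T.$$
The symbol $\approx$ means equality up to $O(N^{-1/2})$, with $\xi,\beta,h$ fixed.

### 1.2 The theorem

Let $z,z_1,z_2,\dots$ be independent standard Gaussians. Put $\varepsilon_0=1$ and, for $l,l'\ge1$,
$$\varepsilon_l=r+s\sqrt\gamma\,z+\sqrt s\,z_l,$$
$$\alpha_l=\tfrac h2(1-\varepsilon_l^2),\qquad \alpha_{ll'}=\gamma-\tfrac12(\gamma+q\kappa)(\varepsilon_l^2+\varepsilon_{l'}^2)+\kappa\varepsilon_l\varepsilon_{l'}.$$
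By (2), $\mathbb E\varepsilon_i\varepsilon_j=Q_{ij}$.

Let $A_1,\dots,A_5$ be the covariances of $\varepsilon_1\varepsilon_2$ with $\alpha_{12},\alpha_{13},\alpha_{34},\alpha_1,\alpha_3$, respectively. Let $A_6,\dots,A_9$ be the covariances of $\varepsilon_1$ with $\alpha_{12},\alpha_{23},\alpha_1,\alpha_2$. Define
$$M=\begin{pmatrix}
A_1&-4A_2&3A_3&2A_4&-2A_5&0&0\\
A_2&A_1-2A_2-3A_3&6A_3-3A_2&A_4+A_5&A_4-3A_5&0&0\\
A_3&4A_2-8A_3&A_1-8A_2+10A_3&2A_5&2A_4-4A_5&0&0\\
0&0&0&A_1-2A_2&3A_3-2A_2&A_4&A_4-2A_5\\
0&0&0&2A_2-3A_3&A_1-6A_2+6A_3&A_5&2A_4-3A_5\\
0&0&0&-A_6&A_7&A_8&-A_9\\
0&0&0&A_6-2A_7&3A_7-2A_6&A_9&A_8-2A_9
\end{pmatrix}.$$
The third and fourth moments of $r+s\sqrt\gamma z$ are $W=3qr-2r^3$ and $U=3q^2-2r^4$. Define $v\in\mathbb R^7$ by
$$\begin{aligned}
v_1&=sU+1-4q^2+3q^3, & v_2&=sU+qs(1-2q),\\
v_3&=sU-q^2s, & v_4&=W-\tfrac r2U+\tfrac r2(2-6q+3q^2),\\
v_5&=W-\tfrac r2U+\tfrac r2(q^2-2q), & v_6&=1-\tfrac r2W+\tfrac{r^2}2(3q-4),\\
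v_7&=q-\tfrac r2W+\tfrac{r^2}2(q-2).
\end{aligned}$$

**Theorem 1.** *Under (1), for every $h\in\mathbb R$,*
$$(I-M)\,c=v+O(N^{-1/2}).$$

The main theorem of Panchenko [10, Theorem 5] is this statement for small $\beta$ and small $h$, with error $o(1)$. In that regime $M$ is small, so $c\to(I-M)^{-1}v$.

In his notation $c=N\vec v_N^{\,T}$. Also $A_j=2\beta^2Y_j$ for $j=1,2,3,6,7$, and $A_j=hY_j/2$ for $j=4,5,8,9$. He defines the $Y_j$ through a recursion, which is the recursion for the conditional moments of $\varepsilon_l$ given $z$. The arXiv text has a misprint in entry $(5,4)$ of $M$, where $Y_4$ should be $Y_3$; see the remark at the end of Section 6.

### 1.3 Previous work and what is new

To my knowledge, [10] contains the only previous proof for general $\xi$. It adapts the cavity method used for Ising spins [7, 12]. It requires:

- an interpolation between the systems on $S_N$ and $S_{N-1}$, expanded to second order;
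- exponential moment bounds and moment asymptotics for the last spin;
- a second interpolation and Laplace asymptotics, to concentrate the overlap;
- restricted free energies and Gaussian concentration, to carry that concentration along the first interpolation.

More is known for the pure 2-spin model, where contour integrals and random matrix theory apply. Landon and Sosoe [9] prove quenched Gaussian fluctuations of the overlap and magnetization in a much larger parameter range; see also [2]. For mixed models in a vanishing field, Huang, Montanari and Pham [8] give a sharp expansion of the magnetization vector. These results do not cover general mixtures in a fixed nonzero field.

The main contribution here is the proof, which uses none of the ingredients listed above. It rests on the divergence theorem, Gaussian integration by parts, Hölder's inequality and a first-order Taylor expansion. All of the analysis is in the three lemmas of Sections 2–4. Section 5 rewrites the resulting linear equation in Panchenko's form.

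The proof also removes the restriction on $h$ and gives a rate. Section 6, which is not needed for Theorem 1, solves the equation and proves the central limit theorem anticipated in [10]. Condition (1) is not optimal, and I make no claim about the whole replica symmetric region.

Several ideas have precedents. Chatterjee used Stein-type identities in place of a cavity for the Ising model [4], taking overlap concentration as an input. He also derived moment bounds by testing such identities against powers [3]. Lemma 1 is a static analogue of the closed equations for spherical Langevin dynamics [5, 6]. The sum $\sum^*$ below is elementary bookkeeping for the "$n\to0$" sums of the replica method. The combinations of $c_1,c_2,c_3$ in Theorem 2 are familiar from [1, 12].

## 2. An exact identity

Fix $1\le l\le n$ and $0\le k\le n$ with $k\ne l$. Let $D$ be the derivative that moves $\sigma^l$ along the sphere towards $\sigma^k$:
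$$D=(\sigma^k-R_{lk}\sigma^l)\cdot\nabla_{\sigma^l},\qquad P_j:=DR_{lj}=R_{kj}-R_{lk}R_{lj}\quad(j\ge0).$$
Note that $P_l=0$. Define
$$\Psi_{lk}(R)=R_{lk}-hP_0-\sum_{j=1}^ng(R_{lj})P_j+n\,g(R_{l,n+1})P_{n+1}.$$

**Lemma 1.** *For every deterministic smooth function $F(\sigma^1,\dots,\sigma^n)$,*
$$N\,\nu\big(F\,\Psi_{lk}(R)\big)=\nu(DF+R_{lk}F). \tag{3}$$
*Moreover, $\Psi_{lk}(Q)=0$.*

*Proof.* Suppose first that $\xi$ is a polynomial. Then $H_N$ is a polynomial with finitely many Gaussian coefficients.

As a function of $\sigma^l$, the vector field $\sigma^k-R_{lk}\sigma^l$ is tangent to $S_N$ and has divergence $-(N-1)R_{lk}$ there. The divergence theorem gives
$$\Big\langle DF+F\big(\beta DH_N(\sigma^l)+NhP_0-(N-1)R_{lk}\big)\Big\rangle=0.$$
For fixed configurations, $\mathbb E[(DH_N(\sigma^l))H_N(\sigma^j)]=N\xi'(R_{lj})P_j$. Gaussian integration by parts therefore gives
$$\nu\big(F\,\beta DH_N(\sigma^l)\big)=N\,\nu\Big(F\Big[\sum_{j=1}^ng(R_{lj})P_j-n\,g(R_{l,n+1})P_{n+1}\Big]\Big).$$
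As usual, the last term comes from differentiating the partition function. These two displays give (3).

For general $\xi$, write $H_N$ as a sum of independent $p$-spin terms and truncate the sum. The truncated Boltzmann weights converge in $L^1$ jointly in the disorder and $\sigma$. Hence the Gibbs measures converge in total variation, in probability. The truncations of $g$ converge uniformly, so (3) passes to the limit.

Finally, by (2), $\Psi_{l0}(Q)=r-h(1-r^2)+\gamma rs=0$. For $k\ge1$,
$$\Psi_{lk}(Q)=q-hrs-\gamma(1-q^2)+2\gamma qs=q-r^2-s^2\gamma=0.\qquad\square$$

## 3. Concentration

Write $\|\cdot\|_p$ for the norm of $L^p(\nu)$.

**Lemma 2.** *For every even $p\ge2$ and all $i,j$, we have $\|x_{ij}\|_p\le50\sqrt{(p+1)/N}$.*

*Proof.* Put $m_1=\|x_{01}\|_p$, $m_2=\|x_{12}\|_p$, $m=\max(m_1,m_2)$ and $\eta=\sqrt{(p+1)/N}$. By symmetry, $\|x_{ij}\|_p\le m$ for all $i,j$.

Take $n=1$ in $\Psi_{10}$ and $n=2$ in $\Psi_{12}$. Subtracting their zero values at $Q$ gives
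$$\begin{aligned}
\Psi_{10}(R)&=(1+hr+hR_{01})\,x_{01}+\rho_1,\\
\Psi_{12}(R)&=(1+hr)\,x_{12}+h(R_{12}x_{01}-x_{02})+\rho_2,
\end{aligned}$$
where $\rho_1,\rho_2$ are the increments of the terms containing $g$. The function $g(t_1)(t_2-t_1t_3)$ is $3\delta$-Lipschitz on $[-1,1]^3$, and in fact the suprema of its three absolute partial derivatives sum to at most $3\delta$. Hence $\|\rho_1\|_p\le3\delta m$ and $\|\rho_2\|_p\le9\delta m$.

By (2), $|r|\le\sqrt q$, and so
$$1+hr-|h|=\frac{1-|r|}{1-q}-s\gamma\ge\frac12-\delta\ge\frac13.$$
Thus the coefficient of $x_{01}$ in $\Psi_{10}$ is at least $1/3$. Since $hr\ge0$, we also have $1+hr\ge\max(1,|h|)$.

Apply (3) with $l=1$ and $F=x_{1k}^{p-1}$, for $k=0$ and $k=2$. In both cases $|DF+R_{1k}F|\le(p+1)x_{1k}^{p-2}$. Use Hölder's inequality, and divide by $m_1^{p-2}$ and $(1+hr)m_2^{p-2}$ respectively. This gives
$$\tfrac13m_1^2\le3\delta m\,m_1+\eta^2,\qquad m_2^2\le(2m_1+9\delta m)\,m_2+\eta^2.$$
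For nonnegative numbers, $t^2\le at+b^2$ implies $t\le a+b$. Therefore
$$m_1\le9\delta m+2\eta,\qquad m_2\le2m_1+9\delta m+\eta\le27\delta m+5\eta.$$
By (1), $m\le\frac9{10}m+5\eta$, which is the claim. $\square$

## 4. Linearization

For a sequence that is constant for $j>n$, write
$$\sum\nolimits^*_{j\ge1}f_j=\sum_{j=1}^nf_j-nf_{n+1},\qquad \sum\nolimits^*_{j\ge0}f_j=f_0+\sum\nolimits^*_{j\ge1}f_j.$$
These are finite sums, and they do not depend on the choice of $n$. The operation $\sum^*_{j\ge1}$ sends constants to zero and is the ordinary sum on finitely supported sequences.

Suppose $f_{ij}$ is invariant under relabelling the indices greater than $n$. Then either order of summation gives
$$\sum\nolimits^*_{i,j\ge1}f_{ij}=\sum_{i,j=1}^nf_{ij}-n\sum_{i=1}^n(f_{i,n+1}+f_{n+1,i})-nf_{n+1,n+1}+n(n+1)f_{n+1,n+2}. \tag{4}$$
All arrays below have this invariance for some $n$, so starred sums may be interchanged.

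Let $(T_{ij})_{i,j\ge0}$ be a fixed, finitely supported, symmetric array with zero diagonal. Put
$$X=\sum_{i<j}T_{ij}x_{ij},\qquad y_{ij}=N\nu(x_{ij}X),$$
and abbreviate
$$u_k=hy_{0k}+\gamma\sum\nolimits^*_{j\ge1}y_{jk},\qquad K_{ij}=T_{ij}+\kappa y_{ij}\mathbf 1_{\{i,j\ge1\}}.$$
Both $y$ and $K$ are symmetric with zero diagonal.

**Lemma 3.** *For $l\ge1$ and $k\ge0$,*
$$\frac{y_{lk}}s-u_k+Q_{lk}u_l\approx\sum\nolimits^*_{j\ge0}K_{lj}\,(Q_{kj}-Q_{lk}Q_{lj}). \tag{5}$$

Up to relabelling, these are finitely many equations, so the error is uniform in $l,k$.

*Proof.* For $k=l$ both sides vanish. For $k\ne l$, apply (3) with $F=X$ and $n$ large enough. Put $\bar P_j=Q_{kj}-Q_{lk}Q_{lj}$. Since $DX=\sum_jT_{lj}P_j$, Lemma 2 shows that the right side of (3) is $\approx\sum_jT_{lj}\bar P_j$.

On the left, $\Psi_{lk}$ is $C^2$ and vanishes at $Q$. By Lemma 2 and Hölder's inequality, replacing it by its linear part costs $N\cdot O(N^{-3/2})$. The linear part of $P_j$ is
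$$L_j=x_{kj}-Q_{lk}x_{lj}-Q_{lj}x_{lk}.$$
For $j\ge1$, the linear part of $g(R_{lj})P_j$ is $\gamma L_j+\kappa x_{lj}\bar P_j$. This includes $j=l$, where both vanish. Since $\sum^*_{j\ge1}Q_{lj}=s$, the left side of (3) is
$$\approx(1+hr+s\gamma)\,y_{lk}-u_k+Q_{lk}u_l-\kappa\sum\nolimits^*_{j\ge1}y_{lj}\bar P_j.$$
Now use (2). $\square$

## 5. Proof of Theorem 1

We show that Panchenko's seven equations are linear combinations of (5).

Let $B$ be the symmetric array that equals $K$ off the diagonal and has $B_{ii}=-u_i-\sum^*_{j\ge0}K_{ij}Q_{ij}$. Then (5) reads
$$y_{lk}/s-u_k\approx\sum\nolimits^*_{j\ge0}B_{lj}Q_{jk}. \tag{6}$$
Let $\mu_i=Q_{0i}$ and $C_{ij}=Q_{ij}-\mu_i\mu_j$ be the means and covariances of the $\varepsilon_i$. Thus $C_{0j}=0$, and $C_{al}=s\mathbf 1_{\{a=l\}}+s^2\gamma$ for $a,l\ge1$.

Multiply (6) by $C_{al}$ and apply $\sum^*_{l\ge1}$. For $a\ge1$ the left side becomes
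$$y_{ak}-su_k+s\gamma\sum\nolimits^*_{l\ge1}y_{lk}=y_{ak}-ry_{0k}.$$
Hence
$$y_{ak}-\mu_ay_{0k}\approx\sum\nolimits^*_{i,j\ge0}C_{ai}B_{ij}Q_{jk},$$
and this holds trivially for $a=0$ too. The case $k=0$ gives a formula for $y_{a0}$. Substituting it back, we get for all $a,b\ge0$
$$y_{ab}\approx\sum\nolimits^*_{i,j\ge0}B_{ij}\,\big(C_{ai}Q_{bj}+\mu_aC_{bi}\mu_j\big). \tag{7}$$

Fix $a,b$, and write $[Z]=\operatorname{Cov}(\varepsilon_a\varepsilon_b,Z)$. Wick's formula gives
$$[\varepsilon_i\varepsilon_j]=Q_{ai}Q_{bj}+Q_{aj}Q_{bi}-2\mu_a\mu_b\mu_i\mu_j. \tag{8}$$
The parenthesis in (7), symmetrized in $i,j$, is exactly $\frac12[\varepsilon_i\varepsilon_j]$. Put $w_{ij}=\varepsilon_i\varepsilon_j-\frac12Q_{ij}(\varepsilon_i^2+\varepsilon_j^2)$. By the definition of $B$,
$$y_{ab}\approx\tfrac12\sum\nolimits^*_{i,j\ge0}B_{ij}[\varepsilon_i\varepsilon_j]=\tfrac12\sum\nolimits^*_{i,j\ge0}K_{ij}[w_{ij}]-\tfrac12\sum\nolimits^*_{l\ge1}u_l[\varepsilon_l^2].$$

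Now take $X=x_{a'b'}$ and insert the definitions of $K$ and $u$. Since $\alpha_{ll'}=\gamma+\kappa w_{ll'}-\frac\gamma2(\varepsilon_l^2+\varepsilon_{l'}^2)$ for $l\ne l'$, we obtain
$$y_{ab}\approx[w_{a'b'}]+\sum\nolimits^*_{l\ge1}[\alpha_l]\,y_{0l}+\tfrac12\sum\nolimits^*_{l,l'\ge1}[\alpha_{ll'}]\,y_{ll'}. \tag{9}$$

This is the equation $c\approx v+Mc$. The table lists its three terms for the seven choices of $(ab),(a'b')$ that define $c$. The first term is computed from (8), and the double sum from (4).

| $(ab),(a'b')$ | $[w_{a'b'}]$ | second term | third term |
|---|---|---|---|
| $(12),(12)$ | $1-q^2-2sr^4$ | $2A_4c_4-2A_5c_5$ | $A_1c_1-4A_2c_2+3A_3c_3$ |
| $(12),(13)$ | $q-q^3-2sr^4$ | $A_4(c_4+c_5)+A_5c_4-3A_5c_5$ | $A_1c_2+A_2(c_1+c_2)-3(A_2c_2+A_2c_3+A_3c_2)+6A_3c_3$ |
| $(12),(34)$ | $2s(q^2-r^4)$ | $2A_4c_5+2A_5c_4-4A_5c_5$ | $A_1c_3+4A_2c_2+A_3c_1-8(A_2c_3+A_3c_2)+10A_3c_3$ |
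| $(12),(01)$ | $r(1-r^2)^2$ | $A_4(c_6+c_7)-2A_5c_7$ | $A_1c_4-2A_2(c_4+c_5)+3A_3c_5$ |
| $(12),(03)$ | $r(q-r^2)(2-q-r^2)$ | $2A_4c_7+A_5c_6-3A_5c_7$ | $A_1c_5+2A_2c_4-3(2A_2c_5+A_3c_4)+6A_3c_5$ |
| $(01),(01)$ | $(1-r^2)^2$ | $A_8c_6-A_9c_7$ | $-A_6c_4+A_7c_5$ |
| $(01),(02)$ | $(q-r^2)(1-r^2)$ | $A_8c_7+A_9c_6-2A_9c_7$ | $A_6c_4-2(A_6c_5+A_7c_4)+3A_7c_5$ |

Substituting $W=3qr-2r^3$ and $U=3q^2-2r^4$ into $v$ gives the column $[w_{a'b'}]$. The last two columns add up to $Mc$. This proves Theorem 1. $\square$

## 6. Closed formulas and the central limit theorem

Put $\Delta=1+q-\kappa s^3$ and $\theta=(q+r^4)/\Delta$. By (1), both $\Delta$ and $1-\kappa s^2$ are positive.

**Theorem 2.** *Under (1), for every $h\in\mathbb R$, the vector $c$ converges. Its limit is determined by*
$$c_1-2c_2+c_3\approx\frac{s^2}{1-\kappa s^2},\qquad c_1-4c_2+3c_3\approx\frac{s^3}\Delta,\qquad 2c_2-3c_3\approx\frac{2s^2\theta}\Delta,$$
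$$c_4-c_5\approx\frac{rs^2}\Delta,\qquad c_5\approx\frac{2rs(\theta-r^2)}\Delta,$$
$$c_6-c_7\approx s-\frac{2r^2s}\Delta,\qquad c_7\approx q-2r^2+\frac{r^2(s+4r^2-2\theta)}\Delta.$$
*Under $\nu$, every finite subfamily of $(\sqrt N x_{ij})_{0\le i<j}$ converges in law to a centered Gaussian vector with these covariances.*

*Proof.* **Solving (5).** For $l\ge1$ put
$$t_l=s^{-1}\sum\nolimits^*_{j\ge1}y_{lj},\qquad e_l=T_{0l},\qquad d_l=\sum_{j\ge1}T_{lj}.$$
A subscript $*$ in place of $l$ denotes $\sum^*_{l\ge1}$. Thus $u_l=hy_{0l}+s\gamma t_l$ and $u_0=\gamma y_{0*}$.

Write (5) first for $k=0$, then summed with $\sum^*_{k\ge1}$, and then for $k\ge1$, $k\ne l$:
$$y_{0l}/s-u_0+ru_l\approx(1-r^2)e_l+rs(d_l+s\kappa t_l), \tag{10}$$
$$t_l-u_*+su_l\approx-rse_l+s^2(d_l+s\kappa t_l), \tag{11}$$
$$(1/s-s\kappa)\,y_{lk}\approx sT_{lk}+u_k-qu_l+rse_l+qs(d_l+s\kappa t_l). \tag{12}$$
Let $\omega=su_0-ru_*$. Form $s\cdot(10)-r\cdot(11)$, and substitute the result into (11). This gives
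$$y_{0l}\approx rt_l+se_l+\omega,\qquad \Delta t_l\approx s^2d_l-2rse_l+(u_*-r\omega). \tag{13}$$
Applying $\sum^*_{l\ge1}$ removes the constants, so
$$y_{0*}\approx rt_*+se_*,\qquad \Delta t_*\approx s^2d_*-2rse_*.$$
Using (2), the constants in (13) are therefore
$$\omega\approx-\frac{r^3}st_*+(q-2r^2)e_*,\qquad u_*-r\omega\approx\frac{q+r^4}st_*+r(s+2r^2)e_*. \tag{14}$$
Now (13) determines $t_l$ and $y_{0l}$, and then (12) determines $y_{lk}$. So (5) implies $y\approx\Gamma T$, for a linear map $\Gamma$ that does not depend on $N$.

**The formulas.** For $X=x_{12}$ we have $e_l=0$, $d_l=\mathbf 1_{\{l\le2\}}$ and $t_*\approx2s^2/\Delta$. Also
$$st_1=c_1-2c_2,\qquad st_3=2c_2-3c_3,\qquad y_{01}=c_4,\qquad y_{03}=c_5.$$
For $X=x_{01}$ we have $d_l=0$, $e_l=\mathbf 1_{\{l=1\}}$ and $t_*\approx-2rs/\Delta$, with $y_{01}=c_6$ and $y_{02}=c_7$. Inserting these values in (13) and (14) gives the last six formulas.

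For the first formula, take $X=x_{12}$ and use (12) to compute
$$y_{12}-y_{14}-y_{32}+y_{34}=c_1-2c_2+c_3.$$
All terms on the right of (12) cancel except $sT_{12}=s$.

**The central limit theorem.** Let $Z=\sqrt NX$ and $\varphi_N(\tau)=\nu(e^{\mathrm i\tau Z})$. Repeat the proof of Lemma 3 with $F=N^{-1/2}e^{\mathrm i\tau Z}$ in place of $X$. The error bounds are unchanged because $|F|=N^{-1/2}$, and now $DF=\mathrm i\tau e^{\mathrm i\tau Z}DX$.

Hence $\tilde y_{ij}=N\nu(x_{ij}F)$ satisfies (5) with $T$ replaced by $\mathrm i\tau\varphi_N(\tau)T$, uniformly for bounded $\tau$. It follows that $\tilde y\approx\mathrm i\tau\varphi_N(\tau)\Gamma T$, and so
$$\varphi_N'(\tau)=\mathrm i\sum_{i<j}T_{ij}\tilde y_{ij}\approx-V\tau\varphi_N(\tau),\qquad V=\sum_{i<j}T_{ij}(\Gamma T)_{ij}=\lim_{N\to\infty}\nu(Z^2).$$
Integrating from $\varphi_N(0)=1$ gives $\varphi_N(\tau)\to e^{-V\tau^2/2}$. Since $T$ is arbitrary, the Cramér–Wold theorem completes the proof. $\square$

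**Remark (the misprint).** The arXiv text of [10] writes out the computation only for the first row of $M$. It prints entry $(5,4)$ as $2\beta^2(2Y_2-3Y_4)$, whereas the fifth line of our table gives $2\beta^2(2Y_2-3Y_3)$. The derivative formula of [10] also gives the latter.

The correction is necessary. If both versions held, then $\beta^2(Y_4-Y_3)c_4$ would tend to $0$. Take $\xi(x)=x^2$ and small nonzero $\beta,h$. By (8),
$$Y_4=-2(q-r^4)<0\le(2-4q)(q^2-r^4)=Y_3,$$
while $\lim c_4\ne0$ by Theorem 2.

## References

1. J. R. L. de Almeida and D. J. Thouless, Stability of the Sherrington–Kirkpatrick solution of a spin glass model, *J. Phys. A* 11 (1978).
2. J. Baik, E. Collins-Woodfin, P. Le Doussal and H. Wu, Spherical spin glass model with external field, arXiv:2010.06123.
3. S. Chatterjee, Stein's method for concentration inequalities, *Probab. Theory Related Fields* 138 (2007).
4. S. Chatterjee, Spin glasses and Stein's method, *Probab. Theory Related Fields* 148 (2010); arXiv:0706.3500.
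5. A. Crisanti, H. Horner and H.-J. Sommers, The spherical $p$-spin interaction spin-glass model: the dynamics, *Z. Phys. B* 92 (1993).
6. L. F. Cugliandolo and J. Kurchan, Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model, *Phys. Rev. Lett.* 71 (1993).
7. F. Guerra and F. L. Toninelli, Central limit theorem for fluctuations in the high temperature region of the Sherrington–Kirkpatrick spin glass model, *J. Math. Phys.* 43 (2002); arXiv:cond-mat/0201092.
8. B. Huang, A. Montanari and H. T. Pham, Approximating the Gibbs measure of spherical spin glasses to within $o(N^{-1/2})$ in the replica symmetric phase, arXiv:2610.32649.
9. B. Landon and P. Sosoe, Fluctuations of the 2-spin SSK model with magnetic field, arXiv:2009.12514.
10. D. Panchenko, Cavity method in the spherical SK model, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 1020–1047; arXiv:math/0604081. Numbering refers to the arXiv text.
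11. I. J. Schoenberg, Positive definite functions on spheres, *Duke Math. J.* 9 (1942).
12. M. Talagrand, *Spin Glasses: A Challenge for Mathematicians*, Springer, 2003.
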